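\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{rems}[theo]{Remarks}
\newtheorem{ex}[theo]{Example}
\newcommand{\su}{\mathcal{SU}_C(2,K)}
\newcommand{\ww}{\mathcal W}
\newcommand{\nn}{\mathcal N}
\newcommand{\xx}{\mathcal X}
\newcommand{\oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\bp}{\mathbf P}
\newcommand{\bc}{\mathbf C}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Multiplicities of $2\theta$-divisors and linear sections of $\su$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $C$ be a smooth complex projective curve of genus $g\geq 2$, with Jacobian $J$. By Raynaud \cite{R}, every semistable rank 2 bundle $E$ of degree $2g-2$ has a determinantal theta divisor
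$$D_E=\{\xi\in J \mid h^0(E\otimes\xi)>0\}.$$
When $\det E=K$ this divisor belongs to the series $|\LL|$ of $2\theta$-divisors, and we obtain a map $\su\to|\LL|$. Oxbury, Pauly and Previato used this map to compare the Brill-Noether loci $\ww^r=\{h^0(E)>r\}$ with the subseries $\bp\Gamma_{00}$ of divisors of multiplicity at least 4 at the origin. They proved (\cite{OPP}, theorem 4.1) that
$$\ww^2=\bp\Gamma_{00}\cap\su$$
for nonhyperelliptic curves of genus 4 and nontrigonal curves of genus 5, and they found that this is false in genus 6.

In this paper we determine the smallest linear section of $\su$ containing $\ww^r$, for every $r$ and every curve. The answer comes from a Riemann singularity theorem in rank 2, which gives the multiplicity of $D_E$ at every point of $J$ with no generality hypothesis on $C$ or $E$.

Parts of such a theorem were known. One always has $\mult_0D_E\geq h^0(E)$. Laszlo \cite{L} characterised equality when $h^0(E)\leq2$, and gave an example of a different kind, with three sections, where it fails. Casalaina-Martin and Teixidor i Bigas \cite{CT} proved the bound $\mult_0D_E\geq h^0(L)+h^1(E/L)$ for subbundles $L\subset E$. They showed that it is attained by certain general extensions, and asked for further examples with $\mult_0D_E>h^0(E)$. On the $2\theta$ side, Pauly and Previato \cite{PP}, building on \cite{vGI}, studied the divisors which are singular along $C-C$, or contain $C_2-C_2$, or have multiplicity at least 6 at the origin. For nonhyperelliptic $C$ they showed that the first of these series is spanned by the image of ${\rm Sing}\,\Theta$. The quartic tangent cones attached to bundles with three sections are the subject of \cite{P}. Our model for a complete statement is the singularity theorem for Prym theta divisors of Smith--Varley \cite{SV} and Casalaina-Martin \cite{CM}.

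In the first three sections we prove ({\bf 1.1}) that $\mult_0D_E$ is the largest of the numbers $h^0(E)$ and $h^0(L)+h^1(E/L)$, except that $h^0(E)$ must be rounded up to an even number when the Petri pairing is alternating. For canonical determinant, put
$$\nu(E)=\max\{h^0(E),\ 2h^0(L)\mid L\subset E\hbox{ a line subbundle}\}.$$
Then $\mult_0D_E=2\lceil\nu(E)/2\rceil$. In section 4 we show ({\bf 4.1}) that the multiplicity along each difference variety $C_k-C_k$, $k\geq1$, is $\max(\nu(E)-2k,0)$.

In section 5 we deduce ({\bf 5.1}) that the linear span of $\ww^r$ satisfies
$$\langle\ww^r\rangle\cap\su=\{E\mid\nu(E)>r\}.$$
Moreover, for $r\geq1$ the locus $\ww^r$ is a linear section if and only if $C$ has no $g^{\lfloor r/2\rfloor}_{g-2}$. For $r=2$ this recovers the theorem of \cite{OPP} and shows that its hypotheses are necessary.

Finally, for a general curve we list the components of the intersection residual to $\ww^r$, with their dimensions ({\bf 6.1}). The five 6-planes found in \cite{OPP} for genus 6 are the first case. These intersections are set-theoretic, and we show ({\bf 6.3}) that already for $r=2$ the scheme-theoretic statement fails. We do not compute the dimension of the span $\langle\ww^r\rangle$ itself.

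\bigskip\bigskip\noindent{\large\bf I Multiplicities}

\section{The Petri pairing}

Throughout part I, $E$ is a semistable bundle of rank 2 and degree $2g-2$. Since $\mult_\xi D_E=\mult_0D_{E\otimes\xi}$, it is enough to work at the origin. We put
$$\eta=K\otimes(\det E)^{-1},\qquad E'=K\otimes E^\vee=E\otimes\eta,$$
$$V=H^0(E),\qquad V'=H^0(E'),\qquad n=\dim V=\dim V'.$$
The Petri pairing is the exterior product $V\times V'\to H^0(K)$. Each $\alpha\in T_0J=H^0(K)^\vee$ therefore gives a bilinear form
$$A(\alpha)(v,v')=\alpha(v\wedge v').$$
We call $E$ {\it alternating} if $V'=fV$ for some nonzero rational section $f$ of $\eta$. All the forms $A(\alpha)$ are then skew-symmetric on $V$. This is automatic if $\det E=K$.

A line subbundle $L\subset E$ has annihilator $L'=L\otimes\eta\subset E'$, and we write
$$c(L)=h^0(L)+h^0(L')=h^0(L)+h^1(E/L),\qquad \ell=\max_{L\subset E}c(L).$$

\begin{theo}\label{rst}
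For any curve $C$ and any semistable $E$ of rank 2 and degree $2g-2$,
$$\mult_0D_E=\begin{cases}
\ell&\hbox{if $\ell\geq n$,}\\
n+1&\hbox{if $\ell<n$, $n$ is odd and $E$ is alternating,}\\
n&\hbox{otherwise.}
\end{cases}$$
\end{theo}

The proof will be completed in section 3. We start from the standard local description of $D_E$ (see \cite{ACGH}, chapter IV, and \cite{CT}). Near $0\in J$ the cohomology of $E\otimes\xi$ is computed, compatibly with base change, by an $n\times n$ matrix $T(\xi)$ with $T(0)=0$. Its transpose computes the cohomology of $E'\otimes\xi^{-1}$, and $\theta=\det T$ is a local equation of $D_E$. The derivative of $T$ is the cup product: for $v\in\ker T(\xi)$, $v'\in\ker T(\xi)^t$ and $\beta\in H^0(K)^\vee$,
\begin{equation}\label{cup}
v'\cdot\partial_\beta T(\xi)\,v=\beta(v\wedge v').
\end{equation}
In particular the linear part of $T$ is $A$. Thus {\it $\mult_0D_E\geq n$, with equality if and only if some $A(\alpha)$ is nondegenerate.}

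For $p\in C$ we write $[p]\in H^0(K)^\vee$ for evaluation at $p$ in some trivialisation. We write $C_k$ for the $k$-th symmetric product. If $W$ is a space of rational sections of a bundle, $W(-D)$ denotes the subspace vanishing on $D$.

\begin{rem}\label{rankone}
Let $P,Q$ be spaces of rational sections of two line bundles, whose products lie in $H^0(K)$, and let $a=\dim P\leq\dim Q$. Take $\alpha=\sum_{i=1}^at_i[p_i]$ with the $p_i$ general and all $t_i\neq0$. Then the form $\alpha(uv)$ on $P\times Q$ has no kernel in $P$, and its kernel in $Q$ is $Q(-\sum p_i)$. Indeed, evaluation at the $p_i$ is bijective on $P$ and surjective on $Q$.
\end{rem}

We need the rank 2 version of this remark. For a finite-dimensional space $W$ of rational sections of $E$, let $W_L$ be the subspace of those lying in the line subbundle $L$, and let $m(W)=\max_L\dim W_L$. Note that the line subbundle generated by a holomorphically varying nonzero $s\in W$ is locally constant if and only if $s\wedge\partial s=0$ for all derivatives $\partial$ in the parameters.

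\begin{lemm}\label{points}
Let $N=\dim W$ and $m=m(W)$, and let $D=p_1+\cdots+p_k$ be general.
\begin{enumerate}
\item $\dim W(-D)=\max(N-2k,\ m-k,\ 0)$.
\item If $m\leq N/2$ and $k\leq N/2$, then $W\to E|_D$ is surjective. Hence the skew form $\sum t_i(v\wedge w)(p_i)$ on $W$ has rank $2k$ whenever all $t_i\neq0$.
\item If $N=2k+1$ and $m\leq k$, then $W(-D)$ is spanned by one section $s_D$, and $s_D\wedge\partial s_D/\partial p_i\neq0$ for each $i$.
\end{enumerate}
\end{lemm}

\begin{proof}
In part 1 the inequality $\geq$ is clear, and we prove the other by induction on $k$. If $W(-D)$ has dimension at most 1, a further general point kills it. If it spans the generic fibre of $E$, a further point imposes two conditions.

In the remaining case $W(-D)$ has dimension at least 2 and lies in a line subbundle $L_D$. Fix $i$ and choose a nonzero $s\in W(-D)$ vanishing twice at $p_i$. Since $D$ is general, $s$ extends to a family of sections in $W(-D)$ as $p_i$ moves. Differentiating the equations $s(p_j)=0$, and using the double zero, we find that the derivative $\dot s$ also vanishes on $D$. So $s\wedge\dot s=0$. It follows that $L_D=L$ is independent of $D$. Then $W(-D)=W_L(-D)$ has dimension at most $m-k$, and a further point lowers this by one.

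Part 2 and the first assertion of part 3 follow from part 1. If the last assertion failed for one $i$, then by symmetry it would fail for all $i$. The section $s_D$ would lie in a fixed $L$, forcing $\dim W_L\geq k+1$.
\end{proof}

\section{Line subbundles}

In this section we show that the bound of \cite{CT} is an equality whenever it is at least $n$.

\begin{prop}\label{sub}
If $L\subset E$ is a line subbundle with $c(L)\geq n$, then $\mult_0D_E=c(L)$.
\end{prop}

Put $M=E/L$ and $M'=E'/L'=KL^{-1}$, and
$$a=h^0(L),\qquad b=h^0(L'),\qquad e=g-1-\deg L\geq0.$$
Then $h^0(M)=b+e$ and $h^0(M')=a+e$. The extension class of $E$ is a linear form $\varepsilon$ on $H^0(MM')$. As in \cite{OPP}, section 3, the coboundary $H^0(M)\to H^1(L)$ is the bilinear form
$$\delta(u,u')=\varepsilon(uu')\qquad\hbox{on }H^0(M)\times H^0(M').$$
The cohomology sequence gives
\begin{equation}\label{rankdelta}
\rank\delta=e+c(L)-n.
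\end{equation}
The fact that $\delta$ factors through multiplication enters through the next lemma.

\begin{lemm}\label{kernel}
Suppose that $\delta$ pairs perfectly two nonzero subspaces $U\subset H^0(M)$ and $U'\subset H^0(M')$. Let $q(x,y)=\sum u_i(x)u'_i(y)$, where $(u_i)$ and $(u'_i)$ are dual bases.
\begin{enumerate}
\item There is no nonzero rational section $f$ of $M\otimes M'^{-1}$ for which $q(x,y)f(y)$ is skew-symmetric in $x,y$.
\item If $2\leq d\leq\dim U$ and $Z\in C_d$ is general, then $\delta$ pairs $U(-Z)$ and $U'(-Z)$ perfectly.
\end{enumerate}
\end{lemm}

\begin{proof}
If the tensor $\sum u_i\otimes fu_i'$ is skew, then its left and right spans agree, so $fU'=U$. It is then the inverse of the form $(u,v)\mapsto\varepsilon(uv/f)$ on $U$. This form is symmetric, a contradiction.

Part 2 asserts that $\det(q(p_i,p_j))\neq0$, where $Z=\sum p_i$. By iteration it suffices to treat $d=2$ and $d=3$.

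If $q(x,y)q(y,x)=q(x,x)q(y,y)$ identically, then the divisor of $q$ on $C\times C$ is a sum of fibres of the two projections. So $q$ is a decomposable tensor, whereas its rank is $\dim U\geq2$. This settles $d=2$.

Let $d=3$. If $q(z,z)\not\equiv0$, we impose one point and then use the case $d=2$. Otherwise the determinant is
$$q(x,y)q(y,z)q(z,x)+q(y,x)q(x,z)q(z,y).$$
Its identical vanishing would contradict part 1, with $f(y)=q(y,z)/q(z,y)$ for a fixed general $z$.
\end{proof}

\begin{proof}[Proof of proposition \ref{sub}]
Near the origin the cohomology of $L\otimes\xi$ and of $M\otimes\xi$ is computed by matrices $P(\xi):H^0(L)\to H^1(L)$ and $Q(\xi):H^0(M)\to H^1(M)$. These vanish at $0$ and have the cup products as linear parts. Hence $D_E$ has equation
$$\det\begin{pmatrix}P(\xi)&\Delta(\xi)\\0&Q(\xi)\end{pmatrix}=0,\qquad \Delta(0)=\delta.$$
On a line $\xi=\exp(t\alpha)$ we can extract a factor $t$ from each of the first $a$ columns and the last $b$ rows. So the multiplicity is at least $a+b$, and the coefficient of $t^{a+b}$ is the determinant obtained by replacing $P,Q$ by $\cup\alpha$ and $\Delta$ by $\delta$. Put
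$$N_\alpha=\ker\bigl(\cup\alpha:H^0(M)\to H^1(M)\bigr),\quad N'_\alpha=\ker\bigl(\cup\alpha:H^0(M')\to H^1(M')\bigr).$$
We have to find $\alpha$ for which these spaces have dimension $e$ and are perfectly paired by $\delta$.

This condition is symmetric, so we may assume $a\geq b$. Let $d=a+b-n$. Then $0\leq d\leq b$, and by (\ref{rankdelta}) the two kernels of $\delta$ have dimensions $b-d$ and $a-d$. Choose general effective divisors $X,Y,Z$ of degrees $a-b$, $b-d$, $d$. The spaces
$$U=H^0(M(-Y)),\qquad U'=H^0(M'(-X-Y))$$
have dimension $e+d$ and are complementary to the kernels of $\delta$. So they are perfectly paired. Now take
$$\alpha=\sum_{p\in Y+Z}[p]+t\sum_{p\in X}[p].$$
By remark \ref{rankone}, $N'_\alpha=U'(-Z)$ for $t\neq0$, while $N_\alpha$ tends to $U(-Z)$ as $t\to0$. We are therefore done if $\delta$ pairs $U(-Z)$ and $U'(-Z)$ perfectly. This is trivial for $d=0$, and is lemma \ref{kernel} for $d\geq2$.

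Suppose that $d=1$ and $a>b$. We need $q(z,z)\not\equiv0$, so assume the contrary. For general $z$, the section $q(\cdot,z)$ spans the orthogonal in $U$ of $H^0(M'(-X-Y-z))$, and by assumption it vanishes at $z$. This orthogonal depends symmetrically on the general points of $X+z$, so the section vanishes on $X$ too. But the sections $q(\cdot,z)$ span $U$ as $z$ varies. Thus $U$ vanishes on the general nonzero divisor $X$, which is absurd.

There remains the case $d=1$, $a=b$. Here $X=0$, and $H^0(L(-Y))$ and $H^0(L'(-Y))$ are spanned by single sections $s$ and $s'$. We take instead $\alpha=\sum_{p\in Y}[p]+t\beta$ with $\beta$ general. For $t\neq0$ the equation $\alpha(us')=0$ of $N_\alpha$ reads $\beta(us')=0$. The other $b-1$ equations tend to the conditions of vanishing on $Y$. The same applies to $N'_\alpha$, so these spaces tend to the hyperplanes
$$\{u\in U\mid\beta(us')=0\},\qquad\{u'\in U'\mid\beta(su')=0\}.$$
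They are perfectly paired if and only if $\beta\otimes\beta$ does not annihilate the tensor $s'(x)q(x,y)s(y)\in H^0(K)^{\otimes2}$. By lemma \ref{kernel}, with $f=s/s'$, this tensor is not skew. So a general $\beta$ will do.
\end{proof}

\section{Alternating bundles}

Large zero blocks, and skew-symmetry in odd size, are two familiar reasons for a linear space of matrices to be singular (see \cite{EH}, \cite{Lo}). In general there are many others. We show next that for the Petri pairing there are no others.

\begin{prop}\label{alt}
Suppose that $\ell<n$ and that every $A(\alpha)$ is degenerate. Then $E$ is alternating, $n$ is odd, and $m(V)<n/2$.
\end{prop}

\begin{proof}
Regard $A(\alpha)$ as a map $V\to V'^\vee$. We work on the open set where its rank is maximal, and denote its two kernels by $U_\alpha\subset V$ and $U'_\alpha\subset V'$.

For a fixed line subbundle $L$, the image of $V'$ in $H^0(KL^{-1})$ has dimension $n-h^0(L')>h^0(L)$. So by remark \ref{rankone},
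\begin{equation}\label{moves}
U_\alpha\cap H^0(L)=0\qquad\hbox{for general }\alpha.
\end{equation}

For given $\alpha$, choose complements to the two kernels, with dual bases $(v^\lambda)$ and $(v'^\lambda)$. Let $G=\sum v^\lambda\otimes v'^\lambda:V'^\vee\to V$. For any $B=A(\beta)$ the rank of $A(\alpha)+tB$ does not exceed that of $A(\alpha)$. Expanding the Schur complement in powers of $t$ gives
\begin{equation}\label{schur}
u'\cdot B(GB)^iu=0\qquad\hbox{for all }i\geq0,\ u\in U_\alpha,\ u'\in U'_\alpha.
\end{equation}
We shall use the cases $i=0,1,2$.

Let $s=s(\alpha)\in U_\alpha$ and $s'=s'(\alpha)\in U'_\alpha$ be nonzero and holomorphic on a small ball. The case $i=0$ says that $U_\alpha\wedge U'_\alpha=0$. So all of $U_\alpha$ lies in the line subbundle generated by $s$, and $s'=f_\alpha s$ for a rational section $f_\alpha$ of $\eta$. By (\ref{moves}) this subbundle is not constant. After shrinking the ball we may suppose that at each of its points $s\wedge\partial s\neq0$ for some $\partial$.

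We claim that $f_\alpha$ is independent of $\alpha$ up to a scalar. Fix $\alpha$ and complete $s$ to a rational frame $(s,w)$ of $E$. Use the frame $(-f_\alpha w,s')$ for $E'$ and the frame $w\wedge s'$ for $K$. In these frames
$$s=(1,0),\quad s'=(0,1),\quad v\wedge v'=v_1v_1'+v_2v_2',\quad f_\alpha\cdot(v_1,v_2)=(-v_2,v_1).$$
For $x,y$ in the open set where the frames are regular, let $G(x,y)$ be the $2\times2$ matrix with entries $G_{ij}(x,y)=\sum v_i^\lambda(x)v_j'^\lambda(y)$, and put $\sigma=G_{21}$. If $B_y=A([y])$, then $(GB_yv)(x)=G(x,y)v(y)$.

Let $\partial_y$ denote differentiation with respect to $\alpha$ in the direction $[y]$. From $A(\alpha)s=0$ we get $\partial_ys\equiv-GB_ys$ modulo $U_\alpha$, and similarly for $s'$. As functions of $x$, therefore,
\begin{equation}\label{deriv}
\begin{aligned}
\partial_ys&\equiv-\bigl(G_{11}(x,y),\ \sigma(x,y)\bigr)\pmod{U_\alpha},\\
\partial_ys'&\equiv-\bigl(\sigma(y,x),\ G_{22}(y,x)\bigr)\pmod{U'_\alpha}.
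\end{aligned}
\end{equation}
The vectors $[y]$ span $H^0(K)^\vee$, so our choice of ball gives $\sigma\not\equiv0$.

Now put $B=t_1B_x+t_2B_y$ in (\ref{schur}). For $i=1$, $u'=s'$ and $u=hs\in U_\alpha$, the coefficient of $t_1t_2$ is
$$\sigma(x,y)h(y)+\sigma(y,x)h(x)=0.$$
Taking $h=1$ shows that $\sigma$ is skew, and it then follows that every such $h$ is constant. So $U_\alpha=\bc s$, and hence $U'_\alpha=\bc s'$. For $i=2$, the coefficient of $t_1t_2^2$ is the $(2,1)$ entry of
$$G(x,y)G(y,y)+G(y,x)G(x,y)+G(y,y)G(y,x).$$
Since $\sigma$ is skew, its vanishing reads
$$\sigma(x,y)\bigl(G_{11}(y,y)-G_{22}(y,y)-G_{11}(x,y)+G_{22}(y,x)\bigr)=0.$$
Thus $G_{11}(x,y)-G_{22}(y,x)$ is independent of $x$. By (\ref{deriv}),
$$(\partial_yf_\alpha)\,s=\partial_ys'-f_\alpha\partial_ys\in\bc s'.$$
So all logarithmic derivatives of $f_\alpha$ with respect to $\alpha$ are constant on $C$. This proves the claim, and after rescaling $s'$ we may write $f_\alpha=f$.

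Finally, let $W=V\cap f^{-1}V'$ and $N=\dim W$. This space contains every $s(\alpha)$, and $s(\alpha)$ lies in the kernel of the skew form $\omega_\alpha(v,w)=\alpha(v\wedge fw)$ on $W$. Suppose that $\dim W_L\geq N/2$ for some $L$. Then remark \ref{rankone}, applied to $W/W_L$ and $fW_L$, shows that $\ker\omega_\alpha\subset W_L$ for general $\alpha$. This contradicts (\ref{moves}). So $m(W)<N/2$, and lemma \ref{points}(2) shows that $N$ is odd.

Suppose that there exists $w\in f^{-1}V'\setminus W$, and let $W_1=W+\bc w$. The products $v_1\wedge fv_2$ of elements of $W_1$ still lie in $H^0(K)$. So $\omega_\alpha$ extends to $W_1$, and $s(\alpha)$ remains in its kernel because $fW_1\subset V'$. But $W_1$ has even dimension $N+1$, and $m(W_1)\leq(N+1)/2$. By lemma \ref{points}(2) the general $\omega_\alpha$ is nondegenerate on $W_1$, a contradiction. Hence $W=f^{-1}V'$, and by dimension $W=V$.
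\end{proof}

To find the multiplicity in this situation we use test arcs of the kind employed in \cite{CM}. Ours lie inside $D_E$, and we measure the vanishing of $d\theta$ along them.

\begin{prop}\label{odd}
Under the hypotheses of proposition \ref{alt}, $\mult_0D_E=n+1$.
\end{prop}

\begin{proof}
We know that the multiplicity exceeds $n$. Write $n=2k+1$ and $V'=fV$, and let $D=\sum p_i\in C_k$ be general. By lemma \ref{points}(3) we can move the $p_i$ with nonzero velocities, giving divisors $D_t$, so that $s_D\wedge s_{D_t}$ vanishes to order exactly 1 at $t=0$. Let $\xi_t=\oo(D_t-D)$. The tangent vector $\alpha$ of this arc is a combination of the $[p_i]$ with nonzero coefficients, so $A(\alpha)$ has rank $2k$ by lemma \ref{points}(2).

The sections $s_D\in H^0(E(-D))$ and $fs_{D_t}\in H^0(E'(-D_t))$ define holomorphic families of nonzero sections of $E\otimes\xi_t$ and $E'\otimes\xi_t^{-1}$. These give nonvanishing vectors $v_t\in\ker T(\xi_t)$ and $v'_t\in\ker T(\xi_t)^t$. The matrix $t^{-1}T(\xi_t)$ takes the value $A(\alpha)$ at $t=0$, so it has corank exactly 1 for all small $t$. The adjugate of $T(\xi_t)$ is therefore $t^{2k}\lambda(t)\,v_t\otimes v'_t$, with $\lambda(0)\neq0$. By (\ref{cup}),
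$$(\partial_\beta\theta)(\xi_t)=t^{2k}\lambda(t)\,\beta(s_D\wedge fs_{D_t}).$$
For general $\beta$ this has order $2k+1$. Hence $\mult_0\theta\leq2k+2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{rst}]
The case $\ell\geq n$ is proposition \ref{sub}. Let $\ell<n$. If $E$ is alternating and $n$ is odd, then every $A(\alpha)$ is degenerate and proposition \ref{odd} applies. If not, some $A(\alpha)$ is nondegenerate by proposition \ref{alt}, and the multiplicity is $n$.
\end{proof}

\begin{ex}
The second case of the theorem can occur with $\det E\neq K$. Let $\pi:C\to\bar C$ be a double cover of an elliptic curve, with $g=6$. Then $\pi_*\oo=\oo\oplus\tau^{-1}$ and $K=\pi^*\tau$, where $\deg\tau=5$. Let $F$ be the stable rank 2 bundle on $\bar C$ with determinant $\tau$. The bundle $\pi^*F$ is semistable and globally generated, and $H^0(\pi^*F)=H^0(F)$.

For a general fibre $x+y=\pi^*p$, put $E=\pi^*F(x-y)$. By Riemann-Roch, allowing a simple pole at one point adds no sections to $\pi^*F$. So $V$ and $V'$ both coincide with the 3-dimensional space $\pi^*H^0(F(-p))$, and $E$ is alternating. Stability of $F(-p)$ gives $\ell\leq2$. Hence $\mult_0D_E=4$, although $\det E=K(2x-2y)\neq K$.
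\end{ex}

\bigskip\noindent{\large\bf II Loci}

\section{Difference varieties}

From now on $\det E=K$, so that $E'=E$, $L'=L$ and $M'=M=KL^{-1}$. We write $m=m(V)$ for the largest number of sections of a line subbundle. Thus $\ell=2m$ and $\nu(E)=\max(n,2m)$. Note that $\nu(E)\neq1$.

\begin{theo}\label{diff}
Let $E$ be semistable with $\det E=K$.
\begin{enumerate}
\item $\mult_0D_E=2\lceil\nu(E)/2\rceil$.
\item For $k\geq1$, the multiplicity of $D_E$ at a general point of $C_k-C_k$ is $\max(\nu(E)-2k,0)$.
\end{enumerate}
\end{theo}

\begin{proof}
Part 1 is theorem \ref{rst}. For part 2 we may assume $n>0$. Let $F=E(X-Y)$ with $X,Y\in C_k$ general, so that $F'=E(Y-X)$. The varieties $C_k-C_k$ increase with $k$, so once the multiplicity is zero it remains zero.

Suppose first that $2m\geq n$, and choose $L\subset E$ with $h^0(L)=m$. We may assume $k\leq m$. Then $X$ imposes independent conditions on both $H^0(L)$ and $H^0(M)$, and Riemann-Roch gives
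$$H^0(L(X-Y))=H^0(L(-Y)),\qquad H^0(M(X-Y))=H^0(M(-Y)).$$
The same holds with $X$ and $Y$ exchanged. So the subbundle $L(X-Y)\subset F$ has $c=2m-2k$, and its coboundary is the restriction of $\delta$ to $H^0(M(-Y))\times H^0(M(-X))$. By (\ref{rankdelta}) and proposition \ref{sub}, it is enough to show that this restriction has rank at least $e$.

For this we may enlarge $X$ and $Y$ to degree $m$. Then $H^0(M(-Y))$ has dimension $e$. It meets $\ker\delta$ trivially, since $\dim\ker\delta=n-m\leq m$. Its orthogonal therefore has dimension $m$, and meets $H^0(M(-X))$ trivially for general $X$. So the rank is $e$.

Now suppose that $2m<n$. Put $j=\lfloor n/2\rfloor\geq1$ and let $k\leq j$. By lemma \ref{points}(2) and Riemann-Roch, $H^0(E(X))=H^0(E(Y))=V$. Hence $H^0(F)=V(-Y)$ and $H^0(F')=V(-X)$, both of dimension $n-2k$. Take $Z\in C_{j-k}$ general and $\alpha=\sum_{p\in Z}[p]$. The form $A(\alpha)$ for $F$ has kernels $V(-Y-Z)$ and $V(-X-Z)$. If $n$ is even these vanish. If $n$ is odd they are spanned by $s_{Y+Z}$ and $s_{X+Z}$, and $s_{Y+Z}\wedge s_{X+Z}\neq0$ by lemma \ref{points}(3). In that case $A(\alpha+t\beta)$ is nondegenerate for general $\beta$ and small $t\neq0$. So in both cases the multiplicity is $n-2k$.

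It remains to consider $n$ odd and $k=j+1$. We have just seen that $D_E$ is smooth at a general $\xi\in C_j-C_j$. It therefore cannot contain $\xi+C-C$, whose Zariski tangent space at $\xi$ is all of $T_\xi J$.
\end{proof}

\begin{rem}
In particular, for every $k$,
$$\mult_0D_E\geq2k+2\quad\Longleftrightarrow\quad C_k-C_k\subset D_E.$$
For $k=1$ this holds for all $2\theta$-divisors, by an observation of Fay (see \cite{PP}). For $k=2$ and arbitrary $2\theta$-divisors, the gap between the two conditions is related in \cite{PP} to the quadratic relations among quadrics through the canonical curve. On the moduli space there is no such gap.
\end{rem}

\section{Linear sections of $\su$}

We represent each point of $\su$ by its polystable bundle $E$, and take $\ww^r$ to be the set of points with $h^0(E)>r$. For a linear subspace $\Lambda\subset|\LL|$ we write $\Lambda\cap\su$ for the set of $E$ with $D_E\in\Lambda$, and we call such a set a {\it linear section}. This makes sense for hyperelliptic curves too. We denote by $\langle\ww^r\rangle$ the span of the $D_E$ with $E\in\ww^r$.

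For $k\geq0$, with $C_0-C_0=\{0\}$, define linear subspaces
$$\begin{aligned}
\Lambda_{2k}&=\{D\in|\LL|\mid D\supset C_k-C_k\},\\
\Lambda_{2k+1}&=\{D\in|\LL|\mid D\hbox{ is singular along }C_k-C_k\}.
\end{aligned}$$
Thus $\Lambda_2=\bp\Gamma_{00}$, while $\Lambda_3$ and $\Lambda_4$ are among the series of \cite{PP}. Let $\nn_k$ be the set of stable bundles having a line subbundle with at least $k$ sections.

\begin{theo}\label{section}
Let $C$ be any curve of genus $g\geq2$, let $r\geq0$, and put $k=\lfloor r/2\rfloor+1$.
\begin{enumerate}
\item We have
$$\langle\ww^r\rangle\cap\su=\Lambda_r\cap\su=\{E\mid\nu(E)>r\}=\ww^r\cup\nn_k.$$
For even $r$ this is also the set of $E$ with $\mult_0D_E\geq r+2$.
\item For $r\geq1$, $\ww^r$ is a linear section if and only if $W^{k-1}_{g-2}(C)=\emptyset$. It is then cut out by $\Lambda_r$.
\end{enumerate}
\end{theo}

For $r=2$ the inclusion $\bp\Gamma_{00}\cap\su\subset\ww^2\cup\nn_2$ is implicit in \cite{OPP}. To identify the span in general we shall use the following facts about extension spaces, which are variants of results of Bertram \cite{B}. Let $L$ have degree $g-1-e$ with $e\geq1$, and let $M=KL^{-1}$. Let $E_\varepsilon$ be the extension of $M$ by $L$ with class $\varepsilon\in H^0(M^2)^\vee$. The nontrivial extensions form a projective space of dimension $g+2e-2$.

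\begin{lemm}\label{ext}
\begin{enumerate}
\item For general $\varepsilon$ the bundle $E_\varepsilon$ is stable and $H^0(E_\varepsilon)=H^0(L)$.
\item If $E_\varepsilon$ is semistable, its divisor lies in the span of the divisors of the bundles $L(Z)\oplus M(-Z)$, $Z\in C_e$.
\end{enumerate}
\end{lemm}

\begin{proof}
The inclusion $M(-Z)\subset M$ lifts to $E_\varepsilon$ exactly when $\varepsilon$ annihilates $H^0(M^2(-Z))$. So the nonstable extensions lie on the spans of divisors of degree $e$, which fill out a variety of dimension at most $2e-1<g+2e-2$. Also $\delta$ is nondegenerate when $\varepsilon$ is a sum of evaluations at $h^0(M)$ general points. This proves part 1.

The determinant of cohomology of $E_\varepsilon\otimes\xi$ is canonically the product of those of $L\otimes\xi$ and $M\otimes\xi$. So the determinantal sections $\theta_\varepsilon$ all lie in one space $H^0(J,\LL)$. On the dense open set where $h^0(L\otimes\xi^{\pm1})=0$ they are given by
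$$\theta_\varepsilon(\xi)=\det\bigl(\varepsilon(u_iu_j')\bigr)_{1\leq i,j\leq e},$$
where $(u_i)$ and $(u'_j)$ are bases of $H^0(M\otimes\xi)$ and $H^0(M\otimes\xi^{-1})$.

Write $\varepsilon=\sum\varepsilon_p$ as a finite sum of multiples of evaluations at distinct points. By the Cauchy-Binet formula, $\theta_\varepsilon=\sum_Z\theta_{\varepsilon_Z}$. Here $Z$ runs over the sets of $e$ of these points, and $\varepsilon_Z=\sum_{p\in Z}\varepsilon_p$. If $\theta_{\varepsilon_Z}\neq0$ then $E_{\varepsilon_Z}$ is semistable. It contains $M(-Z)$, of degree $g-1$, and so is S-equivalent to $L(Z)\oplus M(-Z)$.
\end{proof}

\begin{proof}[Proof of theorem \ref{section}]
By theorem \ref{diff}, $D_E\in\Lambda_r$ if and only if $\nu(E)>r$. For even $r$ this is also equivalent to $\mult_0D_E\geq r+2$. A split bundle $L\oplus KL^{-1}$ with $\deg L=g-1$ has $\nu=2h^0(L)=h^0(L\oplus KL^{-1})$. So the set $\{\nu>r\}$ is $\ww^r\cup\nn_k$. In particular $\langle\ww^r\rangle\subset\Lambda_r$.

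Conversely, let $E\in\nn_k$, and choose $L\subset E$ with $h^0(L)\geq k$. Each bundle $L(Z)\oplus M(-Z)$ of lemma \ref{ext} has $2h^0(L(Z))\geq2k>r$ sections. Hence $D_E\in\langle\ww^r\rangle$, and part 1 follows.

By part 1, $\ww^r$ is a linear section exactly when $\nn_k\subset\ww^r$. If $W^{k-1}_{g-2}$ is empty then so is $\nn_k$. Otherwise $W^{k-1}_{g-2}$ contains some $L$ with exactly $k$ sections, since twisting by a general $\oo(p-q)$ lowers a positive $h^0(L)$ by one. Lemma \ref{ext}(1) then gives $E\in\nn_k$ with $h^0(E)=k\leq r$.
\end{proof}

\begin{rem}
In \cite{OPP}, $\ww^r$ is defined as the closure of its stable part. This can differ from our set only on the Kummer variety, and for $r=2$, $g\geq4$ there is no difference. Indeed, the $L$ with $h^0(L)=2$ are dense in $W^1_{g-1}$. For such $L$ and general $p$, the extensions of $KL^{-1}(p)$ by $L(-p)$ with $\delta=0$ form a $\bp^{g-3}$ (\cite{OPP}, example 3.4). Its general point is stable with three sections. It contains the evaluation at $p$, which represents $L\oplus KL^{-1}$.
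\end{rem}

\section{General curves}

Now let $C$ be general. We recall the Brill-Noether theorems (\cite{ACGH}, chapter V). The variety $W^{k-1}_{g-1-e}$ is nonempty exactly when $\rho=g-k(k+e)\geq0$, and it then has dimension $\rho$. It is irreducible if $\rho>0$. If $\rho=0$ it consists of
$$g!\prod_{i=0}^{k-1}\frac{i!}{(k+e+i)!}$$
points. For $e\geq1$ and a component $\Sigma$ of this variety, let $\xx_\Sigma\subset\su$ be the closure of the set of stable extensions of $KL^{-1}$ by $L$, for $L\in\Sigma$.

\begin{theo}\label{general}
Let $C$ be general, $r\geq2$ and $k=\lfloor r/2\rfloor+1$. Then $\ww^r$ is a linear section if and only if $g<k(k+1)$. The irreducible components of $\langle\ww^r\rangle\cap\su$ not contained in $\ww^r$ are the varieties $\xx_\Sigma$ with $1\leq e\leq g/k-k$. They are distinct, and
$$\dim\xx_\Sigma=2g-2-k^2-(k-2)e.$$
\end{theo}

\begin{proof}
The first statement is theorem \ref{section}(2). Each $\xx_\Sigma$ is dominated by a projective bundle over $\Sigma$, so it is irreducible. Their union is the closure of $\nn_k$.

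By lemma \ref{ext}(1), a general $E\in\xx_\Sigma$ has $H^0(E)=H^0(L)$, of dimension $k\leq r$. So $E\notin\ww^r$. Moreover $E$ determines the subbundle $L$, and hence the extension class up to a scalar. This gives $\dim\xx_\Sigma=\rho+g+2e-2$, as asserted.

Suppose that $\xx_\Sigma\subset\xx_{\Sigma_1}$. Since $\Sigma_1$ is complete, a general $E\in\xx_\Sigma$ receives a nonzero map from some $L_1\in\Sigma_1$. As $L_1$ has sections, this map factors through $L$. So $e_1\geq e$, and $\dim\xx_{\Sigma_1}\leq\dim\xx_\Sigma$. The two varieties therefore coincide. Their general point determines $L$, so $\Sigma=\Sigma_1$.
\end{proof}

\begin{cor}
For a general curve of genus $g\geq6$, the intersection $\bp\Gamma_{00}\cap\su$ is the union of $\ww^2$ and of further components, all of dimension $2g-6$. Their number is
$$\frac{g-5}{2}\quad\hbox{for $g$ odd},\qquad\frac{g-6}{2}+\frac{g!}{(g/2)!\,(g/2+1)!}\quad\hbox{for $g$ even}.$$
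\end{cor}

For $g=6$ these are the five 6-planes of \cite{OPP}, remark 8.3.

\begin{rems}
We end by showing that theorem \ref{section} cannot be read scheme-theoretically. Let $\mathcal Z$ be the scheme $\bp\Gamma_{00}\cap\su$. Near $(E,0)\in\su\times J$, with $E$ stable, cohomology is computed by an $n\times n$ matrix $T_0+T_1+T_2+\cdots$, where $T_i$ has degree $i$ in coordinates on $J$. The ideal of $\mathcal Z$ is generated by the coefficients of the terms of degree at most 2 in its determinant.

{\it (i)} For $g\geq6$, $\mathcal Z$ is nonreduced along every $\xx_\Sigma$. At a general point $E$ of $\xx_\Sigma$ we have $n=2$ and the Petri pairing is zero, so both $T_0$ and $T_1$ vanish at $E$. Modulo $\mathfrak m_E^2$ the equations of $\mathcal Z$ are then combinations of the four entries of $T_0$. Its Zariski tangent space thus has codimension at most 4, while $\xx_\Sigma$ has codimension $g+3$.

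{\it (ii)} For $g=5$, $\mathcal Z$ has the same points as $\ww^2$ but is not the determinantal scheme $\ww^2$. By \cite{OPP}, theorem 7.2, there is a stable $E$ with $n=4$. The map $S^2H^0(E)\to H^0(S^2E)$ is injective on a general curve \cite{T}, so the linear part of $T_0$ is a generic symmetric $4\times4$ matrix. Its $2\times2$ minors span a space of dimension 20. The ideal of $\ww^2$ at $E$ therefore needs at least 20 generators, whereas $\bp\Gamma_{00}$ has codimension 16.
\end{rems}

\end{document}
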